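\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{result}{Theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cl}{\mathrm{Cl}}

\title{A short determination of the spectrum\\ of conjugator length functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vandeputte and, independently, Goffer, Mihaila and Osin proved that the
conjugator length functions of finitely generated groups are, up to
equivalence, the non-decreasing functions that are bounded or at least linear.
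We give a short proof that uses only linear algebra over $\FF_2$ and elementary
group theory. Our groups are central extensions of a lamplighter group, in which
a conjugator can be shortened by switching off its distant lamps.
\end{abstract}

\section*{Introduction}

The conjugator length function measures how far one must search to find a
witness that two elements are conjugate. For a group $G$ with finite generating
set $S$ and word norm $\norm{\cdot}_S$, it is
\[
\cl_{G,S}(n)=\max\bigl\{\min\{\norm{h}_S\mid hg_1h\inv=g_2\}\;\big|\;
g_1\sim g_2,\ \norm{g_1}_S+\norm{g_2}_S\leq n\bigr\},
\]
and one would like to know which growth types it can have. For finitely
presented groups, Bridson and Riley realised all polynomials and a set of powers
$n^\alpha$ with exponents dense in $[2,\infty)$; see the survey \cite{BRS26}.
Gillis and Wagner \cite{GW26} realised a much larger class, which includes all
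Dehn functions.

For finitely generated groups the answer is complete. After realising a wide
range of functions in \cite{Van25}, Vandeputte proved Theorem~\ref{thm:main}
below in \cite{Van26}. He glues two of Hall's groups \cite{Hal54} along their
centres. His upper bound passes through Sale's linear bound for lamplighter
groups \cite{Sal16}, a criterion for conjugacy based on \cite{Van25}, and an
inductive construction of conjugators. Goffer, Mihaila and Osin \cite{GMO26}
obtained the theorem independently. They use HNN extensions of free groups, and
develop a theory of van Kampen diagrams over bilateral presentations to study
them. The purpose of this note is to give a proof that needs none of these
tools.

\begin{result}[\cite{Van26,GMO26}]\label{thm:main}
A non-decreasing function $f:\NN\to\NN$ satisfies $f\simeq\cl_G$ for some
finitely generated group $G$ if and only if $f(n)\simeq 1$ or $f(n)\succ n$.
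When such an $f$ is computable, $G$ can be taken to be recursively presented.
\end{result}

Here is an outline. In Section~\ref{sec:realise} we take a street with lamps of
two colours, $a$ and $b$, and central elements $c_0,c_1,\dots$. Two $a$-lamps at
distance $2^k$ have commutator $c_k$, so $c_k$ is short. Two $b$-lamps have
commutator $c_k$ only at distance $2^k+f(2^k)$, so conjugating $b_0$ to $c_kb_0$
is expensive. This gives the lower bound. For the upper bound, we neither decide
which elements are conjugate nor construct conjugators. We start from an
arbitrary conjugator and switch off its distant lamps. Near and distant lamps
contribute to complementary subspaces of the centre, and this forces the total
contribution of the distant ones to be zero. In Section~\ref{sec:gap} we rule
out unbounded functions that are not at least linear.

The truncation argument is what shortens the proof, together with a choice of
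group in which it can be read off from coordinates. The group is a variant of
the one in \cite{Van26}, with one street instead of two and without rounding the
values of $f$. The ideas of using sparse commutator distances and of producing
each central element at two scales come from that paper, as does the pair of
elements in the lower bound. Lemma~\ref{lem:norm} is a standard lamplighter
estimate (compare \cite[Section~3]{Van25}), and Case~1 of
Proposition~\ref{prop:upper} is Sale's argument from \cite{Sal16}.
Section~\ref{sec:gap} follows \cite[Section~3]{Van26}, with the appeal to the
theory of FC-groups replaced by the usual argument with centralisers. All of
these steps are proved in full below.

\section{Preliminaries}

\subsection{Notation}

The set $\NN$ contains $0$. Commutators are $[g,h]=ghg\inv h\inv$, and
$g_1\sim g_2$ means that $g_1$ and $g_2$ are conjugate. A \emph{conjugator} from
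$g_1$ to $g_2$ is an element $h$ with $hg_1h\inv=g_2$. For non-decreasing
$f,g:\NN\to\NN$ we write $f\succ g$ when some $A\in\NN$ satisfies
$g(n)\leq Af(An+A)+A$ for all $n$, and $f\simeq g$ when $f\succ g$ and
$g\succ f$. Changing the finite generating set changes word norms by at most a
constant factor. Hence the $\simeq$-class of $\cl_{G,S}$ does not depend on $S$,
and we denote it by $\cl_G$.

\subsection{Central extensions of a lamplighter group}\label{sec:ext}

Let $V$ be the $\FF_2$-vector space with basis $\{a_i,b_i\mid i\in\ZZ\}$. We
call $a_i$ and $b_i$ the \emph{lamps} at \emph{position} $i$, so that every
vector is a finite sum of distinct lamps. Let $V_n$ be the span of the lamps at
positions in $[-n,n]$, and let $\sigma:V\to V$ be the shift
$a_i\mapsto a_{i+1}$, $b_i\mapsto b_{i+1}$. Let $C$ be the $\FF_2$-vector space
with basis $\{c_k\mid k\in\NN\}$. We write $C_{\leq k}$ for the span of
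$c_0,\dots,c_k$ and $C_{>k}$ for the span of the other basis vectors.

Suppose that $\beta:V\times V\to C$ is bilinear and that
$\beta(\sigma u,\sigma v)=\beta(u,v)$ for all $u,v$. By bilinearity, the rule
\[
(u,y)(v,z)=\bigl(u+v,\;y+z+\beta(u,v)\bigr)
\]
makes $V\times C$ into a group $N$, and $(v,z)\mapsto(\sigma v,z)$ is an
automorphism of $N$. Let $G(\beta)=N\rtimes\langle t\rangle$, where $t$ has
infinite order and $t(v,z)t\inv=(\sigma v,z)$. Every element of $G(\beta)$ has a
unique expression $(v,z)t^m$. We identify a lamp $x$ with $(x,0)$, and $z\in C$
with $(0,z)$. Then $C$ is central, and the quotient by $C$ is the lamplighter
group $\FF_2^2\wr\ZZ$.

Put $\omega(u,v)=\beta(u,v)+\beta(v,u)$. The multiplication rule gives
$(u,y)(v,z)=(v,z+\omega(u,v))(u,y)$, and therefore
\begin{equation}\label{eq:conj}
h\,(v,z)\,h\inv=\bigl(\sigma^sv,\;z+\omega(u,\sigma^sv)\bigr)
\qquad\text{for } h=(u,y)t^s.
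\end{equation}

\section{Realising the functions}\label{sec:realise}

Fix any non-decreasing function $f:\NN\to\NN$ and put $d(k)=2^k+f(2^k)$. Then
\begin{equation}\label{eq:gaps}
d(k)\geq 2^k\qquad\text{and}\qquad d(k+1)\geq d(k)+2^k.
\end{equation}
In particular, $d$ is strictly increasing, so the following definition makes
sense.

\begin{definition}
Let $G_f=G(\beta)$, where $\beta$ is the bilinear map with
\[
\beta(a_i,a_{i+2^k})=\beta(b_i,b_{i+d(k)})=c_k\qquad(i\in\ZZ,\ k\in\NN)
\]
that vanishes on all other ordered pairs of lamps.
\end{definition}

For this choice of $\beta$, the lamps are involutions in $G_f$, and
\begin{equation}\label{eq:omega}
\omega(a_i,a_j)=c_k\ \text{ if }\abs{i-j}=2^k,\qquad
\omega(b_i,b_j)=c_k\ \text{ if }\abs{i-j}=d(k),
\end{equation}
while $\omega$ vanishes on all other pairs of lamps. We have $a_i=t^ia_0t^{-i}$,
$b_i=t^ib_0t^{-i}$ and $c_k=[a_0,a_{2^k}]$, so $S=\{a_0,b_0,t\}$ generates
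$G_f$. All norms in this section are taken with respect to $S$.

\begin{lemma}\label{lem:recursive}
For computable $f$, the group $G_f$ has solvable word problem, and so is
recursively presented.
\end{lemma}

\begin{proof}
The function $d$ is computable and strictly increasing, so $\beta$ is
computable. We can therefore multiply out any word over $S^{\pm1}$ into the form
$(v,z)t^m$ and see whether it is trivial. The trivial words form a recursive set
of defining relators.
\end{proof}

We need the following estimates on the word norm.

\begin{lemma}\label{lem:norm}
Let $n,r\in\NN$.
\begin{enumerate}
\item[(a)] If $\norm{(v,z)t^m}\leq n$, then $\abs{m}\leq n$, $v\in V_n$, and
$z\in C_{\leq k}$ for every $k$ with $2^k\geq 2n$.
\item[(b)] If $u\in V_r$ and $\abs{s}\leq r$, then $\norm{(u,y)t^s}\leq 9r+2$
for some $y\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a word of length at most $n$, move all letters $t^{\pm1}$ to the right.
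The result is $x_1\cdots x_\ell\,t^m$, where $\abs{m}\leq n$ and the $x_i$ are
lamps in $V_n$. Thus $v=\sum_i x_i$ and $z=\sum_{i<j}\beta(x_i,x_j)$. The
positions of these lamps differ by at most $2n\leq 2^k\leq d(k)$, so each
$\beta(x_i,x_j)$ lies in $C_{\leq k}$.

(b) Use the word $t^{-r}w_{-r}\,t\,w_{-r+1}\,t\cdots t\,w_r\,t^{s-r}$, where
$w_i\in\{1,a_0,b_0,a_0b_0\}$ records the lamps of $u$ at position $i$. Its
length is at most $r+2(2r+1)+2r+2r$.
\end{proof}

The lower bound comes from a single family of pairs.

\begin{proposition}\label{prop:lower}
For all $n\geq1$ we have $\cl_{G_f,S}(8n+6)\geq n+f(n)$.
\end{proposition}

\begin{proof}
Choose $k$ with $n\leq 2^k<2n$, and let $g_1=b_0$ and $g_2=c_kb_0=(b_0,c_k)$.
Since $c_k=[a_0,t^{2^k}a_0t^{-2^k}]$, we have
$\norm{g_1}+\norm{g_2}\leq 4\cdot2^k+6\leq 8n+6$. By \eqref{eq:conj}, the
element $(u,y)t^s$ conjugates $g_1$ to $g_2$ exactly when $s=0$ and
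$\omega(u,b_0)=c_k$. By \eqref{eq:omega}, this equation is solved by
$u=b_{d(k)}$, and every solution contains $b_{d(k)}$ or $b_{-d(k)}$. So
$g_1\sim g_2$, and by Lemma~\ref{lem:norm}(a) every conjugator has norm at least
$d(k)\geq n+f(n)$.
\end{proof}

The upper bound is obtained by shortening a given conjugator.

\begin{proposition}\label{prop:upper}
For all $n\geq1$ we have $\cl_{G_f,S}(n)\leq 9\bigl(5n+f(4n)\bigr)+2$.
\end{proposition}

\begin{proof}
Choose $k$ with $2n<2^k\leq4n$ and put $r=d(k)+n$, so that
$2n\leq r\leq 5n+f(4n)$. Let $g_1$ and $g_2$ be conjugate elements of norm at
most $n$. They have the same image in $G_f/N\cong\ZZ$, so we can write
$g_1=(v_1,z_1)t^m$ and $g_2=(v_2,z_2)t^m$. By Lemma~\ref{lem:norm}(a),
\[
\abs{m}\leq n,\qquad v_1,v_2\in V_n,\qquad z_1,z_2\in C_{\leq k}.
\]
Let $h=(u,y)t^s$ be a conjugator from $g_1$ to $g_2$. As $C$ is central, $h$
remains a conjugator if we change $y$. By Lemma~\ref{lem:norm}(b), it therefore
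suffices to arrange that $\abs{s}\leq r$ and $u\in V_r$.

\smallskip
\emph{Case 1: $m\neq0$.} Every $hg_1^j$ with $j\in\ZZ$ is also a conjugator, so
we may assume that $\abs{s}<\abs{m}\leq n$. Comparing the $V$-coordinates in
$hg_1=g_2h$ gives
\[
u+\sigma^mu=\sigma^sv_1+v_2\in V_{2n}.
\]
If $u\neq0$, let $p$ and $q$ be the smallest and largest positions of its lamps.
The extreme positions in $u+\sigma^mu$ are then $p$ and $q+m$ if $m>0$, and
$p+m$ and $q$ if $m<0$. In both cases $-2n\leq p\leq q\leq2n$. Hence
$u\in V_{2n}\subseteq V_r$.

\smallskip
\emph{Case 2: $m=0$.} If $v_1=0$, then $g_1$ is central and we can take $h=1$,
so assume that $v_1\neq0$. By \eqref{eq:conj}, the equation $hg_1h\inv=g_2$
says that
\begin{equation}\label{eq:system}
\sigma^sv_1=v_2\qquad\text{and}\qquad\omega(u,v_2)=z_1+z_2.
\end{equation}
The first equation forces $\abs{s}\leq2n\leq r$. Call $a_i$ \emph{near} if
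$\abs{i}\leq2^k+n$, call $b_i$ \emph{near} if $\abs{i}\leq d(k)+n$, and call all
other lamps \emph{distant}. Write $u=u'+u''$, where $u'$ is the sum of the near
lamps of $u$ and $u''$ is the sum of the distant ones. For every position
$j\in[-n,n]$, the inequality $2n<2^k$ and \eqref{eq:gaps} give
\begin{align*}
\abs{i-j}&<2^{k+1}&&\text{if $a_i$ is near,}
&\abs{i-j}&>2^k&&\text{if $a_i$ is distant,}\\
\abs{i-j}&<d(k+1)&&\text{if $b_i$ is near,}
&\abs{i-j}&>d(k)&&\text{if $b_i$ is distant.}
\end{align*}
Since $v_2\in V_n$, it follows from \eqref{eq:omega} that
$\omega(u',v_2)\in C_{\leq k}$ and $\omega(u'',v_2)\in C_{>k}$. The sum of these
two vectors is $z_1+z_2\in C_{\leq k}$, so $\omega(u'',v_2)=0$. Thus
\eqref{eq:system} still holds with $u'$ in place of $u$, and $(u',y)t^s$ is a
conjugator with $u'\in V_r$.
\end{proof}

\section{The gap}\label{sec:gap}

It remains to show that no other growth types occur.

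\begin{proposition}\label{prop:gap}
Let $S$ be a finite generating set of a group $G$. Then either $\cl_{G,S}$ is
bounded, or $\cl_{G,S}(2n+2)\geq n$ for all $n\in\NN$.
\end{proposition}

\begin{proof}
Suppose first that every element of $S$ has a finite conjugacy class. The
centralisers of these elements have finite index, and hence so does their
intersection $Z(G)$. Any conjugator can be replaced by its representative in a
fixed finite transversal of $Z(G)$, so $\cl_{G,S}$ is bounded.

Suppose now that some $x\in S$ has an infinite conjugacy class, and let
$n\in\NN$. Balls in $G$ are finite, so there is a conjugate $g$ of $x$ such that
a shortest conjugator $h$ from $x$ to $g$ has norm at least $n$. Write
$h=h_1h_2$ with $\norm{h_2}_S=n$ and $\norm{h_1}_S=\norm{h}_S-n$. Then $h_2$ is
a shortest conjugator from $x$ to $h_2xh_2\inv$, because substituting a shorter
one for $h_2$ would shorten $h$. Since
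$\norm{x}_S+\norm{h_2xh_2\inv}_S\leq2n+2$, we get $\cl_{G,S}(2n+2)\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f\simeq\cl_G$, then Proposition~\ref{prop:gap} shows that $f(n)\simeq1$ or
$f(n)\succ n$. Conversely, every $f\simeq1$ is realised by the trivial group.
Suppose that $f(n)\succ n$, say $n\leq Af(An+A)+A$ with $A\geq1$. Then
$f(n)\leq n+f(n)\leq(A+1)f(An+A)+A$, so $n+f(n)\simeq f(n)$.
Propositions~\ref{prop:lower} and~\ref{prop:upper} now give
\[
\cl_{G_f}(n)\simeq n+f(n)\simeq f(n).
\]
The group $G_f$ is generated by three elements, and by
Lemma~\ref{lem:recursive} it is recursively presented whenever $f$ is
computable.
\end{proof}

\end{document}
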